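\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\PartF}{\mathcal{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\begin{center}
\LARGE\bf Crossing Probabilities of Multiple $O(n)$ Interfaces:\\ a Riemann--Hilbert Approach
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the loop $O(n)$ model on the hexagonal lattice at both of Nienhuis' edge weights, for all but countably many $n\in(1,2)$. Suppose that in a single polygon, its boundary partition functions have a scaling limit that factorizes at short distances and is invariant under one parabolic flow of conformal automorphisms. We prove that the limit is then given by the pure partition functions of multiple $\SLE_\kappa$, for any number of interfaces. The existence of such a limit is assumed, not proved. The argument rests on two unconditional results: a lattice Cauchy theorem for vectors of crossing weights, and a characterization of the pure partition functions by a Riemann--Hilbert problem, which involves neither differential equations nor conformal covariance.
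\end{abstract}

\tableofcontents

\section{Introduction}

The loop $O(n)$ model is a measure on disjoint loops of the hexagonal lattice, with weight $p$ for each edge and $n$ for each loop. For $n=1$, the loops are the domain walls of an Ising model. In 1982, Nienhuis~\cite{Nie} found two special edge weights $p=(2\pm\sqrt{2-n})^{-1/2}$ for each $n\in(0,2)$, called dilute and dense. Both are covered by the parametrization
\begin{equation}\label{eq:par}
n=-2\cos\frac{4\pi}{\kappa},\qquad p=\frac1{2\sin(\pi/\kappa)},\qquad \sigma:=\frac{6-\kappa}{2\kappa},\qquad t:=\frac4\kappa,\qquad \kappa\in(8/3,8).
\end{equation}
The interfaces are expected to converge to Schramm--Loewner evolutions $\SLE_\kappa$, see~\cite{Smi}.

A basic test of this prediction is the law of the pattern in which $N$ interfaces connect $2N$ boundary points. Peltola and Wu~\cite{PW} showed that for the critical Ising model, this law converges to ratios of the \emph{pure partition functions} $\PartF_\alpha$ of multiple $\SLE_3$, and they suggested that other critical models behave in the same way. The precise conjecture for general $n$ is in~\cite{FLPW}. Conformal invariance has recently been announced for the square-lattice random-cluster model~\cite{ADHLM,OAI}. For the hexagonal model with $1<n<2$, macroscopic loops are known to exist at the dilute point~\cite{DGPS}, but we know of no published proof of convergence.

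We do not settle this conjecture. Our goal is to show that very little symmetry is enough to force it. The usual conditional arguments~\cite{Sch,LSW} assume conformal invariance in all simply connected domains, including the rough ones created by exploring an interface. We work in one fixed polygon and assume one symmetry. No interface is explored.

\bigskip

Let $\Omega$ be a Jordan polygon made of triangles of the unit triangular lattice, for example an equilateral triangle. For $\delta\in\{1/2,1/4,\ldots\}$, subdivide it into triangles of side $\delta$. In a \emph{configuration}, each small triangle is empty or contains one arc, which joins the midpoints of two of its sides through its center. Arcs must match across interior sides. The weight of a configuration is $p^{\#\text{arcs}}\,n^{\#\text{loops}}$.

Fix the midpoint $x_\infty$ of a unit boundary edge, and order $\partial\Omega$ counterclockwise starting from $x_\infty$. Let $\LP_N$ be the set of \emph{link patterns}, that is, planar pairings of $\{1,\ldots,2N\}$. Given boundary sides $x_1<\cdots<x_{2N}$ and $\alpha\in\LP_N$, consider the configurations whose paths end exactly on these sides and pair them according to $\alpha$. We let $Z^\delta_\alpha(x_1,\ldots,x_{2N})$ be their total weight, divided by the total weight of the configurations with loops only. We view $Z^\delta_\alpha$ as a step function of boundary points, equal to zero if two points lie in the same side. Finally, fix a conformal map $\varphi$ from $\Omega$ onto the upper half-plane $\HH$ with $\varphi(x_\infty)=\infty$.

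We call $G=\{G_\alpha\colon \alpha\in\LP_N,\ N\ge0\}$ a \emph{family} if $G_\emptyset=1$ and each $G_\alpha$ is a non-negative function of $y_1<\cdots<y_{2N}$. For $h\in\R$, the short-distance factorization property reads
\begin{equation}\tag{ASY$_h$}
\lim_{y_j,y_{j+1}\to\xi}(y_{j+1}-y_j)^{2h}\,G_\alpha(y_1,\ldots,y_{2N})=
\begin{cases}G_{\hat\alpha}(y_1,\ldots,y_{j-1},y_{j+2},\ldots,y_{2N}),&\{j,j+1\}\in\alpha,\\ 0,&\{j,j+1\}\notin\alpha,\end{cases}
\end{equation}
for all $j$ and $\xi\in(y_{j-1},y_{j+2})$, where $\hat\alpha$ is $\alpha$ with the link $\{j,j+1\}$ deleted.

\begin{theorem}\label{thm:main}
Let $\kappa\in(3,6)$ be irrational, and let $n\in(1,2)$ and $p$ be given by~\eqref{eq:par}. Suppose that there are $h>0$, numbers $a_\delta>0$, and a family $G$ of continuous functions satisfying \textnormal{(ASY$_h$)} and the following two conditions.
\begin{itemize}
\item[\textnormal{(LIM)}] Along some sequence $\delta\to0$, for all $N\ge 1$ and $\alpha\in\LP_N$,
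\[
a_\delta^{-2N}Z^\delta_\alpha(x_1,\ldots,x_{2N})\;\longrightarrow\;\prod_{i=1}^{2N}|\varphi'(x_i)|^h\times G_\alpha(\varphi(x_1),\ldots,\varphi(x_{2N}))
\]
at distinct boundary points other than $x_\infty$ and the corners. When all points but one are fixed, the convergence also holds in $L^1$ of the remaining point.
\item[\textnormal{(INV)}] $G_\alpha(y_1+b,\ldots,y_{2N}+b)=G_\alpha(y_1,\ldots,y_{2N})$ for all $b\in\R$. Moreover, $G_\alpha=O(|y_i|^{-2h})$ as one point $y_i$ tends to $\pm\infty$ with the others fixed.
\end{itemize}
Then $h=\sigma$, and $G_\alpha$ is the pure partition function $\PartF_\alpha$ of multiple $\SLE_\kappa$ for every $\alpha$.
\end{theorem}

The bound in (INV) only says that the limit in (LIM) stays bounded as a point approaches $x_\infty$. Scale covariance, M\"obius covariance, smoothness, and the value of the exponent are all part of the conclusion.

Now close up the paths outside $\Omega$ according to $\beta\in\LP_N$, and give the new loops weight $n$ too. Write $\ell(\alpha,\beta)$ for the number of loops formed by $\alpha$ and $\beta$, and $\mathbb P^\delta_\beta$ for the resulting law of the interior pattern.

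\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, for all $N\ge1$ and $\alpha,\beta\in\LP_N$,
\[
\mathbb P^\delta_\beta[\alpha]\;\longrightarrow\;\frac{n^{\ell(\alpha,\beta)}\,\PartF_\alpha(\varphi(x_1),\ldots,\varphi(x_{2N}))}{\sum_{\gamma\in\LP_N}n^{\ell(\gamma,\beta)}\,\PartF_\gamma(\varphi(x_1),\ldots,\varphi(x_{2N}))}.
\]
\end{corollary}

This is the formula conjectured in~\cite{FLPW}.

\bigskip

To describe the method, let $V_N$ be the complex vector space with basis $\LP_N$, and collect a family into vectors $G=\sum_\alpha G_\alpha\,\alpha$. With the Temperley--Lieb generators $e_j$ (Section~\ref{sec:TL}), set
\begin{equation}\label{eq:T}
A:=e^{i\pi t/2},\qquad T_j:=A+A^{-1}e_j,\qquad U_j:=T_{2N-1}\cdots T_{j+1}T_j,\qquad U_{2N}:=\mathrm{id}.
\end{equation}
For $X=(y_1<\cdots<y_{2N-1})$, with the convention $y_0=-\infty$ and $y_{2N}=\infty$, define
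\begin{equation}\label{eq:F}
F_G(y;X):=U_j\,G(y_1,\ldots,y_{j-1},y,y_j,\ldots,y_{2N-1}),\qquad y\in(y_{j-1},y_j).
\end{equation}
The Riemann--Hilbert property asks that these $2N$ pieces belong to one holomorphic function.
\begin{itemize}
\item[(RH)] For all $N\ge1$ and $X$, the function $F_G(\cdot\,;X)$ extends continuously to $\overline\HH\setminus X$ and holomorphically to $\HH$. The extension is $O(|z-y_k|^{-2\sigma})$ near each $y_k$ and $O(|z|^{-2\sigma})$ at infinity.
\end{itemize}

\begin{theorem}\label{thm:RH}
Let $\kappa\in(8/3,8)$ be irrational. The pure partition functions of multiple $\SLE_\kappa$ form the only family satisfying \textnormal{(ASY$_\sigma$)} and \textnormal{(RH)}.
\end{theorem}

Earlier characterizations~\cite{FK3,KP} assume $2N$ second-order PDEs and M\"obius covariance. A lattice model satisfies neither of these exactly. In contrast, it does satisfy one exact consequence of (RH): the boundary integral of the lattice version of $F_G$ vanishes up to contact terms (Proposition~\ref{prop:cauchy}). The flow in (INV) turns this one integral identity into enough identities to give (RH).

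For $N=1$, Proposition~\ref{prop:cauchy} is the boundary identity for Smirnov's parafermionic observable, used for $n=0$ in~\cite{DCS}; see also~\cite{IC}. The local relation behind it is the conservation of a quantum group current~\cite{BF,IWWZ}, so what we add is its formulation for all link patterns at once. For percolation, holomorphic observables indexed by link patterns with few marked points were introduced in~\cite{KS,KSS}. To prove Theorem~\ref{thm:RH}, we pair $G$ with the pure partition functions of the other parameter $\kappa^*$ that has the same loop weight. This is suggested by the free fermion found in the product of two consecutive minimal models~\cite{CPSS,Gai}. The pairing can degenerate when $\kappa$ is rational, which is why these values, including the Ising value, are left out.

\bigskip

\noindent\textbf{Outline.} Section~\ref{sec:pre} recalls the pure partition functions and shows that they satisfy (RH). Section~\ref{sec:RH} proves Theorem~\ref{thm:RH}. Section~\ref{sec:lattice} contains the lattice Cauchy theorem. Section~\ref{sec:main} combines these to prove Theorem~\ref{thm:main}.

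\section{Partition Functions of Multiple SLEs}\label{sec:pre}

In Sections~\ref{sec:pre} and~\ref{sec:RH}, we assume that $\kappa\in(8/3,8)$ is irrational. Thus $t\in(1/2,3/2)$ and $n>0$. We often use the identities $2\sigma=3t/2-1$ and $n=-A^2-A^{-2}$.

\subsection{Link Patterns}\label{sec:TL}

The operator $e_j$ acts on $\alpha\in\LP_N$ as follows. If $\{j,j+1\}\in\alpha$, then $e_j\alpha=n\alpha$. Otherwise, $e_j$ replaces the links $\{j,a\}$ and $\{j+1,b\}$ by $\{j,j+1\}$ and $\{a,b\}$. Hence $e_j/n$ is a projection, and $\ran e_j$ is spanned by the patterns containing $\{j,j+1\}$. From~\eqref{eq:T},
\begin{equation}\label{eq:eig}
T_j=e^{-2\pi i\sigma}\ \text{ on }\ran e_j,\qquad T_j=e^{i\pi t/2}\ \text{ on }\ker e_j,\qquad T_j^{-1}=A^{-1}+Ae_j .
\end{equation}
Each $e_j$ is symmetric for the bilinear form $\langle\alpha,\beta\rangle:=n^{\ell(\alpha,\beta)}$. The determinant of this form can vanish only when $n\in2\cos(\pi\mathbb Q)$~\cite{DGG}. So for our $\kappa$ the form is non-degenerate, and $\ker e_j=(\ran e_j)^\perp$.

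\subsection{Pure Partition Functions}

We use the following known properties of $\PartF=\sum_\alpha\PartF_\alpha\,\alpha$.

\begin{itemize}
\item[(Z1)] \cite{FK3,KP,FLPW} The functions $\PartF_\alpha$ are smooth, positive, and linearly independent. They satisfy (ASY$_\sigma$), the equations
\begin{equation}\label{eq:PDE}
\Big[\frac\kappa2\,\partial_j^2+\sum_{i\ne j}\Big(\frac2{y_i-y_j}\,\partial_i-\frac{2\sigma}{(y_i-y_j)^2}\Big)\Big]\PartF=0,\qquad 1\le j\le2N,
\end{equation}
and the covariance $\PartF(y_1,\ldots,y_{2N})=\prod_i m'(y_i)^\sigma\times\PartF(m(y_1),\ldots,m(y_{2N}))$ under the M\"obius maps $m$ of $\HH$ that preserve the order of the points.
\item[(Z2)] \cite[Section~II]{FK4} Write $r=y_{j+1}-y_j$. Near any point where $r=0$ and no other points coincide,
\begin{equation}\label{eq:frob}
\PartF=r^{-2\sigma}a+r^{t/2}b,
\end{equation}
with $V_N$-valued functions $a,b$ analytic across $r=0$. If $\{j,j+1\}\in\beta$, then the Coulomb gas integral $\langle\PartF,\beta\rangle$ has no term of the second type, that is, $\langle b,\beta\rangle=0$.
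\end{itemize}

\begin{lemma}\label{lem:frob}
In~\eqref{eq:frob}, we have $a\in\ran e_j$ and $b\in\ker e_j$, and both functions are symmetric in $y_j$ and $y_{j+1}$.
\end{lemma}

\begin{proof}
The claim $b\in\ker e_j$ restates (Z2). The two exponents differ by $2t-1\notin\mathbb Z$, so the two terms solve~\eqref{eq:PDE} separately. Suppose that $r^\gamma f$ solves~\eqref{eq:PDE}, with $f$ analytic and not identically zero on $\{r=0\}$. The most singular term of the $j$th equation gives $\frac\kappa2\gamma(\gamma-1)+2\gamma-2\sigma=0$, so $\gamma\in\{-2\sigma,t/2\}$. Consequently, if $\gamma$ is one of these two exponents and $f$ vanishes on $\{r=0\}$, then $f\equiv0$.

By (ASY$_\sigma$), this applies to $f=a_\alpha$ whenever $\{j,j+1\}\notin\alpha$, so $a\in\ran e_j$. The system~\eqref{eq:PDE} is invariant under the exchange $y_j\leftrightarrow y_{j+1}$, so it also applies to the differences between $a,b$ and their images under this exchange.
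\end{proof}

\subsection{Analytic Continuation}

For a set $S$ of indices, write $\partial_S=\prod_{i\in S}\partial_i$.

\begin{lemma}\label{lem:span}
The function $\PartF$ is analytic, and it continues analytically along every path of distinct complex points. At every point $y_1<\cdots<y_{2N}$, the vectors $\partial_S\PartF$ with $S\subsetneq\{1,\ldots,2N\}$ span $V_N$.
\end{lemma}

\begin{proof}
By~\eqref{eq:PDE} and induction on $m$, a derivative of order $m$ with a repeated index is a combination of the $\partial_S\PartF$ with $|S|<m$. The coefficients are rational, with poles only on the diagonals. Hence $(\partial_S\PartF)_S$ solves a first-order linear system in each variable with such coefficients, which proves the first claim.

By translation invariance, $\partial_1\PartF=-\sum_{j\ge2}\partial_j\PartF$. So $\partial_{\{1,\ldots,2N\}}\PartF$ is a sum of derivatives with a repeated index. Thus the vectors in the statement span all derivatives of $\PartF$ at the given point. A linear functional that annihilates them annihilates $\PartF$ identically, and it is zero by linear independence.
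\end{proof}

\begin{proposition}\label{prop:exist}
The family $\PartF$ satisfies \textnormal{(RH)}. The extension $F_\PartF(z;X)$ is analytic in $X$, and its derivatives in $X$ are also $O(|z|^{-2\sigma})$ at infinity. For $z\in\overline\HH$ near $y_k$ and $r=z-y_k$,
\begin{equation}\label{eq:local}
U_{k+1}^{-1}F_\PartF=r^{-2\sigma}a+r^{t/2}b,\qquad a\in\ran e_k,\quad b\in\ker e_k,
\end{equation}
where $a,b$ are analytic in $(z,X)$ across $r=0$, and $\arg r\in[0,\pi]$.
\end{proposition}

\begin{proof}
Continue $z\mapsto\PartF(X,z)$ from $(y_{2N-1},\infty)$ to $\overline\HH\setminus X$, using Lemma~\ref{lem:span}. Suppose that the continuation agrees with~\eqref{eq:F} to the right of $y_k$. Then it has the form~\eqref{eq:local} near $y_k$. Passing above $y_k$ multiplies the two terms by $e^{-2\pi i\sigma}$ and $e^{i\pi t/2}$. By~\eqref{eq:eig} and Lemma~\ref{lem:frob}, the value to the left of $y_k$ is therefore $U_{k+1}T_k\,\PartF(\ldots,z,y_k,\ldots)$, which again agrees with~\eqref{eq:F}. This proves~\eqref{eq:F} and~\eqref{eq:local} by downward induction on $k$. The bound near $y_k$ holds because $t/2>-2\sigma$.

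Finally, apply covariance under $m(y)=-1/(y-w)$ with $w<y_1$. It shows that $(z-w)^{2\sigma}\PartF(X,z)$ is analytic in $(X,1/z)$ near $1/z=0$.
\end{proof}

\section{Analyzing the Riemann--Hilbert Problem}\label{sec:RH}

\subsection{Behavior at the Marked Points}

\begin{lemma}\label{lem:local}
Let $G$ be a family satisfying \textnormal{(RH)}, and fix $X$ and $k$. Then $F_G$ has the form~\eqref{eq:local}, with $a(z)$ and $b(z)$ holomorphic at $y_k$. If $G$ also satisfies \textnormal{(ASY$_\sigma$)}, then $a(y_k)$ is determined by the functions $G_{\hat\alpha}$ with $\hat\alpha\in\LP_{N-1}$.
\end{lemma}

\begin{proof}
Let $P=e_k/n$ and $f=U_{k+1}^{-1}F_G$, and set $a=r^{2\sigma}Pf$ and $b=r^{-t/2}(1-P)f$. For real $y$ near $y_k$, write $G(y)$ for the value of $G$ at the increasing rearrangement of $(X,y)$. Then $f=G$ to the right of $y_k$ and $f=T_kG$ to the left. By~\eqref{eq:eig}, on both sides we have
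\begin{equation}\label{eq:both}
a(y)=|r|^{2\sigma}PG(y),\qquad b(y)=|r|^{-t/2}(1-P)G(y).
\end{equation}
These vectors are real, so $a$ and $b$ extend by reflection to a punctured disc. By (RH), $a$ is bounded and $b=O(|r|^{1-2t})$. As $2t-1<2$, the function $b$ has at most a simple pole.

If $\{k,k+1\}\notin\alpha$, then $b_\alpha(y)=|r|^{-t/2}G_\alpha(y)\ge0$ on both sides of $y_k$. A simple pole would change sign, so $b_\alpha$ has no pole. Hence the residue of $b$ lies in $\ran e_k$. It also lies in $\ker e_k$, so it is zero. The last claim follows from~\eqref{eq:both} by letting $y\to y_k$.
\end{proof}

\subsection{Uniqueness --- Proof of Theorem~\ref{thm:RH}}

Define $\kappa^*$ by $t^*=2-t$, and mark the objects associated with $\kappa^*$ by a star. Then $\kappa^*\in(8/3,8)$ is irrational, and
\begin{equation}\label{eq:dual}
n^*=n,\qquad 2\sigma+2\sigma^*=1,\qquad \tfrac t2+\tfrac{t^*}2=1,\qquad A^*=-A^{-1}.
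\end{equation}
By~\eqref{eq:eig}, we have $T_j^*=-T_j^{-1}$. Since $T_j$ is symmetric, it follows that
\begin{equation}\label{eq:inv}
\langle U_ju,U_j^*v\rangle=(-1)^{j}\langle u,v\rangle,\qquad u,v\in V_N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
Existence is Proposition~\ref{prop:exist}. Let $G$ be another such family. We prove $G=\PartF$ by induction on $N$, the case $N=0$ being trivial. Assume that they agree for $N-1$, and put $D=G-\PartF$. By Lemma~\ref{lem:local}, the function $F_D=F_G-F_\PartF$ has the form~\eqref{eq:local} near each $y_k$, with
\begin{equation}\label{eq:azero}
a(y_k)=0.
\end{equation}
We claim that at all points $y_1<\cdots<y_{2N}$,
\begin{equation}\label{eq:claim}
\langle D,\partial_S\PartF^*\rangle=0\qquad\text{for all }S\subsetneq\{1,\ldots,2N\}.
\end{equation}
By Lemma~\ref{lem:span} for $\kappa^*$ and the non-degeneracy of the form, this gives $D=0$.

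We prove~\eqref{eq:claim} by induction on $|S|$. Choose a point whose index is not in $S$ and call it $z$. Relabel the other points as $X=(y_1,\ldots,y_{2N-1})$, so that $S$ becomes a subset of $\{1,\ldots,2N-1\}$. With the derivatives acting on $X$, set
\[
R_S(z):=\big\langle F_D(z;X),\,\partial_SF_{\PartF^*}(z;X)\big\rangle .
\]
By~\eqref{eq:inv}, on each interval of $\R\setminus X$ this equals, up to a sign, a pairing of the form~\eqref{eq:claim} with $|S|$ derivatives. It therefore suffices to show that $R_S\equiv0$. These boundary values are real, so $R_S$ extends by reflection to a holomorphic function on $\C\setminus X$. At infinity, it is $O(|z|^{-2\sigma-2\sigma^*})=O(|z|^{-1})$. By the induction hypothesis, $R_{S'}\equiv0$ whenever $|S'|<|S|$.

It remains to check that $R_S$ is bounded near each $y_k$. Insert~\eqref{eq:local} for both factors. The cross terms vanish because $\ran e_k\perp\ker e_k$. If $k\notin S$, then~\eqref{eq:dual} gives
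\begin{equation}\label{eq:R}
\pm R_S=r^{-1}\langle a,\partial_Sa^*\rangle+r\,\langle b,\partial_Sb^*\rangle,
\end{equation}
which is bounded by~\eqref{eq:azero}. If $k\in S$, put $S'=S\setminus\{k\}$. Now one derivative can also act on $r=z-y_k$, so
\[
\pm R_S=2\sigma^*\,r^{-2}\langle a,\partial_{S'}a^*\rangle+r^{-1}\langle a,\partial_Sa^*\rangle+O(1).
\]
The second term is bounded by~\eqref{eq:azero}. For the first term, apply~\eqref{eq:R} to $R_{S'}\equiv0$. This gives $\langle a,\partial_{S'}a^*\rangle=O(r^2)$. Thus $R_S$ is entire and vanishes at infinity, so it is zero.
\end{proof}

\section{A Cauchy Theorem for the Loop $O(n)$ Model}\label{sec:lattice}

In this section, $\kappa\in(8/3,8)$ is arbitrary. Let $\nu(z)\in\R$ be the angle of the outer normal at the boundary side $z$. We lift it so that, along $\partial\Omega$ starting from $x_\infty$, it increases by the exterior angle at each corner. For boundary sides $X=(x_1<\cdots<x_{2N-1})$ and $z\notin X$, define $F^\delta(z;X)$ by~\eqref{eq:F}, with $Z^\delta=\sum_\alpha Z^\delta_\alpha\,\alpha$ in place of $G$. Fix a norm on each $V_N$.

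\begin{proposition}\label{prop:cauchy}
There is a constant $C$, depending only on $N$ and $\kappa$, such that
\[
\Big\|\sum_{z\notin X}e^{i(1-\sigma)\nu(z)}F^\delta(z;X)\Big\|\le C\sum_{k=1}^{2N-1}\big\|Z^\delta(X\setminus\{x_k\})\big\| .
\]
\end{proposition}

The sum on the left has order $\delta^{-1}$ terms. The right-hand side bounds the contact terms $z\in X$ of an exact identity, which we prove first.

\subsection{Oriented Configurations}

Set $\theta=(t-1)/2$ and $\rho=1-t/4$, and write $A^u=e^{i\pi tu/2}$ for real $u$. Orient all paths and loops. Give an arc the weight $p\lambda$ if it turns left and $p\lambda^{-1}$ if it turns right, where $\lambda=e^{i\pi\theta/3}$. The two orientations of a loop then contribute the factor $2\cos(2\pi\theta)=n$.

Consider a collection of triangles in which some pairs of sides are glued. List its free sides as $1,\ldots,L$, and assign them angles $\nu_1,\ldots,\nu_L$. For $s\in\{-1,0,1\}^L$, let $W(s)$ be the total weight of the oriented configurations in which a path enters through side $j$ if $s_j=1$, exits if $s_j=-1$, and is absent if $s_j=0$. Let $\mathbf 1_j$ be the $j$th unit vector, and define
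\[
Q(s):=\sum_{j\colon s_j\ne1}e^{i\rho\nu_j}\,A^{\frac12s_j+s_{j+1}+\cdots+s_L}\;W(s+\mathbf 1_j).
\]

\begin{lemma}\label{lem:Q}
For a disc made of lattice triangles, with its sides listed counterclockwise and $\nu_j$ the lifted normal angles, we have $Q\equiv0$.
\end{lemma}

\begin{proof}
Clearly $Q(s)=0$ unless $\sum_js_j=-1$. Adding a common constant to all the angles multiplies $Q$ by a constant. The property $Q\equiv0$ is also preserved by the following three operations.

\emph{Rotation.} Move side $1$ to the end of the list and increase its angle by $2\pi$. When $\sum_js_j=-1$, this multiplies every term by $A^{s_1}$. For the moved term, this uses $e^{2\pi i\rho}=A^{-1}$.

\emph{Concatenation.} For the disjoint union of two collections, with the lists concatenated, we have
\[
Q(s,s')=A^{\sum_j s'_j}\,Q_1(s)\,W_2(s')+W_1(s)\,Q_2(s').
\]

\emph{Gluing.} Glue two consecutive sides $j,j+1$ with $\nu_{j+1}=\nu_j-\pi$. Sum $Q$ over $(s_j,s_{j+1})=(m,-m)$ for $m\in\{-1,0,1\}$. The terms from the other sides give the function $Q$ of the glued collection. Show only the arguments $j,j+1$ of $W$. Up to a common factor, the terms from sides $j$ and $j+1$ are
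\[
\big(W(1,0)+A^{1/2}W(0,1)\big)+e^{-i\pi\rho}\big(W(0,1)+A^{-1/2}W(1,0)\big).
\]
This vanishes because $e^{-i\pi\rho}=-A^{1/2}$.

Next, consider one triangle, with angles $(-2\pi/3,0,2\pi/3)$, and put $\zeta=e^{2\pi i\rho/3}$. An arc from side $1$ to $2$, or from $2$ to $3$, turns right. An arc from $1$ to $3$ turns left. By rotation, there are two cases to check:
\begin{align*}
Q(0,0,-1)&=\zeta A^{-1}\big(p\lambda\zeta^{-2}+p\lambda^{-1}\zeta^{-1}+A^{1/2}\big),\\
Q(1,-1,-1)&=pA^{-1/2}\big(\lambda A^{-1}+\zeta\lambda^{-1}\big).
\end{align*}
We have $\lambda\zeta^{-2}=iA$ and $\lambda^{-1}\zeta^{-1}=-i$. So the first bracket equals $A^{1/2}(1-2p\sin(\pi/\kappa))$, which is zero by~\eqref{eq:par}. The second bracket equals $e^{-i\pi t/3}(e^{-i\pi/6}+e^{5i\pi/6})=0$.

A triangulated disc can be built by attaching one triangle at a time, along one side or two adjacent sides. To attach a triangle along a side with angle $\nu$, rotate that side to the end of the list. Then concatenate a triangle with angles $(\nu-\pi,\nu-\pi/3,\nu+\pi/3)$ and glue. If the next side is also to be attached, it has angle $\nu-2\pi/3$ after one more rotation, so it can be glued too. In both cases, the exterior angles at the two ends of the attaching path decrease by $\pi/3$. Hence the new angles are again lifted normal angles.
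\end{proof}

\subsection{Back to Link Patterns --- Proof of Proposition~\ref{prop:cauchy}}

Let $c=e^{-i\pi\theta}$, so that $c^{-2}=-A^2$ and $c^2+c^{-2}=n$. For $\eps\in\{\pm1\}^{2N}$, define a linear functional on $V_N$ by
\[
[\alpha]_\eps:=\prod_{\{k,l\}\in\alpha,\ k<l}c^{\eps_k}\,\mathbf 1\{\eps_k=-\eps_l\}.
\]

\begin{lemma}\label{lem:comp}
For $v\in V_N$ and $\eps\in\{\pm1\}^{2N-1}$, we have
\begin{equation}\label{eq:comp}
[U_jv]_{(\eps,1)}=A^{\eps_j+\cdots+\eps_{2N-1}}\,[v]_{(\eps_1,\ldots,\eps_{j-1},1,\eps_j,\ldots,\eps_{2N-1})}.
\end{equation}
Moreover, the functionals $[\,\cdot\,]_{(\eps,1)}$ separate the points of $V_N$.
\end{lemma}

\begin{proof}
Show only the indices $j,j+1$. For $u=\pm1$, we have
\[
[e_jv]_{u,u}=0\qquad\text{and}\qquad[e_jv]_{u,-u}=c^u\big(c\,[v]_{1,-1}+c^{-1}[v]_{-1,1}\big).
\]
For a pattern containing $\{j,j+1\}$, this follows from $c^2+c^{-2}=n$. For any other pattern, two of the three factors along the merged link cancel, leaving the factor of the new link. Since $c^{-2}=-A^2$, we obtain $[T_jv]_{u,1}=A^u[v]_{1,u}$. Iterating this gives~\eqref{eq:comp}.

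Let $w(\alpha)$ be the word with $-1$ at the left endpoints of the links of $\alpha$ and $1$ at the right endpoints. It ends with $1$, and $[\alpha]_{w(\alpha)}\ne0$. If $[\beta]_{w(\alpha)}\ne0$, then above each gap between consecutive indices, $\beta$ has at least as many links as $\alpha$. These numbers of links determine a pattern. So the matrix $([\beta]_{w(\alpha)})$ is triangular and invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
A simple path from a boundary side $x$ to a later side $x'$ turns by $\nu(x')-\nu(x)-\pi$ in total. Let $s$ equal $\eps$ on an even set $Y$ of sides and vanish elsewhere. Summing over the orientations of the loops gives
\[
\frac{W(s)}{W(0)}=\prod_{x\in Y}e^{-i\theta\eps_x\nu(x)}\times[Z^\delta(Y)]_\eps .
\]
Now apply Lemma~\ref{lem:Q} with $s$ equal to $\eps\in\{\pm1\}^{2N-1}$ on $X$ and zero elsewhere, and divide by $W(0)$. We have $\rho-\theta=1-\sigma$. So by~\eqref{eq:comp}, the terms with $z\notin X$ add up to
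\[
\prod_{k}e^{-i\theta\eps_k\nu(x_k)}\times\Big[\sum_{z\notin X}e^{i(1-\sigma)\nu(z)}F^\delta(z;X)\Big]_{(\eps,1)} .
\]
The term with $z=x_k$, if present, has modulus at most $\sum_\beta Z^\delta_\beta(X\setminus\{x_k\})$. We conclude by the last claim of Lemma~\ref{lem:comp}.
\end{proof}

\section{Crossing Probabilities in the Loop $O(n)$ Model}\label{sec:main}

We now work under the assumptions of Theorem~\ref{thm:main}, so $\sigma\in(0,1/2)$. By (ASY$_h$), the two-point function behaves like $(y_2-y_1)^{-2h}$ near the diagonal. It is integrable there by (LIM), so $h\in(0,1/2)$ as well. By (ASY$_h$), (INV), and continuity, for each $X$ we have
\begin{equation}\label{eq:bound}
\|F_G(y;X)\|\le C(X)\sum_k|y-y_k|^{-2h},\qquad y\in\R.
\end{equation}
In particular, $F_G(\cdot\,;X)$ lies in $L^1+L^\infty$ and tends to zero at infinity.

\subsection{The Limit of the Cauchy Theorem}

Let $\psi=\varphi^{-1}$ be the Schwarz--Christoffel map, fix a continuous branch of $\arg\psi'$ in $\HH$, and set
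\[
g(y):=|\psi'(y)|^{1-h}\,e^{i(1-\sigma)\arg\psi'(y)},\qquad y\in\R.
\]
Near the preimage $w$ of a corner with exterior angle $\vartheta\in(-\pi,\pi)$, we have $|\psi'|\asymp|y-w|^{-\vartheta/\pi}$. At infinity, $\psi'$ is holomorphic with a double zero. Hence $g\in L^1(\R)$.

\begin{lemma}\label{lem:sum}
For every $X$ and all but finitely many $b\in\R$, we have $\int_\R F_G(y;X)\,g(y+b)\,\ud y=0$.
\end{lemma}

\begin{proof}
We first show that $\delta a_\delta^{-2}\to0$. Fix a boundary point other than $x_\infty$ and the corners. Let $x$ be the side containing it, and let $x'$ be the next side. These two sides are joined by a path through three triangles. Taking the symmetric difference with this path maps the configurations with loops only injectively to those counted by $Z^\delta(x,x')$. It changes the weight by a bounded factor, so $Z^\delta(x,x')\ge c_0>0$ uniformly in $\delta$. Thus the integral of $a_\delta^{-2}Z^\delta(x,\cdot)$ over $x'$ is at least $c_0\delta a_\delta^{-2}$. This integral tends to zero by the $L^1$ convergence in (LIM).

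Suppose that $X$ avoids the preimages of the corners. Apply Proposition~\ref{prop:cauchy} to the sides containing $\psi(X)$, and multiply by $\delta a_\delta^{-2N}$. By (LIM), the right-hand side is $O(\delta a_\delta^{-2})$, so it tends to zero. The left-hand side also converges, and we obtain
\[
\int_{\partial\Omega}e^{i(1-\sigma)\nu(z)}\,|\varphi'(z)|^h\,F_G(\varphi(z);X)\,|\ud z|=0 .
\]
The angle $\nu(\psi(y))$ differs from $\arg\psi'(y)$ by a constant, so this says that $\int F_G(y;X)g(y)\,\ud y=0$. Now replace $X$ by $X+b$, and use $F_G(y+b;X+b)=F_G(y;X)$ from (INV).
\end{proof}

\subsection{From One Test Function to All}

Write $\hat f(\xi)=\int f(y)e^{i\xi y}\,\ud y$, and let $J$ be one of the half-lines $(0,\infty)$ and $(-\infty,0)$.

\begin{lemma}\label{lem:wiener}
If $\hat g$ is not identically zero on $J$, then $\int F_G(y;X)f(y)\,\ud y=0$ for every $X$ and every Schwartz function $f$ with $\hat f\in C_c^\infty(J)$.
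\end{lemma}

\begin{proof}
On each of the two unbounded intervals between preimages of corners, $g$ is a constant multiple of $(\psi')^{1-h}$. Rotating the two tails of the integral to vertical rays shows that $\hat g$ is real-analytic on $J$. So its zeros in $J$ are isolated.

Suppose that $\hat g$ has no zero on the support of $\hat f$. By Wiener's lemma~\cite[Chapter~7]{Rud}, we have $f=g*k$ for some $k\in L^1$. Then Lemma~\ref{lem:sum} and Fubini's theorem give $\int F_Gf=0$.

Thus, the distribution $\hat f\mapsto\int F_Gf$ has discrete support in $J$. Suppose that $\xi$ is a point of this support, and take $f$ with $\hat f$ supported close to $\xi$. Then $b\mapsto\int F_G(y;X)f(y+b)\,\ud y$ is an exponential polynomial. By~\eqref{eq:bound}, it tends to zero at infinity, so it vanishes. This contradicts the choice of $\xi$, so the support is empty.
\end{proof}

\begin{lemma}\label{lem:h}
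We have $h=\sigma$, and $\hat g$ is not identically zero on $(-\infty,0)$.
\end{lemma}

\begin{proof}
Suppose that Lemma~\ref{lem:wiener} applied to both half-lines. Then the Fourier transform of $F_G$ would be supported at the origin. So $F_G$ would be a polynomial, and hence zero by~\eqref{eq:bound}. This is false for $N=1$. Therefore $\hat g$ vanishes on one half-line. If it vanishes on $(0,\infty)$, then the Poisson integral of $g$ is holomorphic in $\HH$. If it vanishes on $(-\infty,0)$, then the Poisson integral of $\bar g$ is holomorphic.

Take a convex corner, with exterior angle $\vartheta\in\{\pi/3,2\pi/3\}$ and preimage $w$. Just to the right of $w$, both $g$ and $\bar g$ are constant multiples of $(\psi')^{1-h}$. So the holomorphic Poisson integral is such a multiple throughout $\HH$, and hence also just to the left of $w$. Now compare the jumps of the arguments at $w$. For $\bar g$, we would get $(2-\sigma-h)\vartheta\in2\pi\mathbb Z$, which is impossible. For $g$, we get $(\sigma-h)\vartheta\in2\pi\mathbb Z$, that is, $h=\sigma$.
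\end{proof}

\subsection{Crossing Probabilities --- Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $X$, and extend $F_G(\cdot\,;X)$ to $\HH$ by its Poisson integral. The $\bar z$-derivative of the Poisson kernel is a constant multiple of $y\mapsto(y-\bar z)^{-2}$. The Fourier transform of this function is continuous and vanishes on $[0,\infty)$. The function is thus a limit, in both $L^1$ and $L^\infty$, of Schwartz functions $f$ with $\hat f\in C^\infty_c(-\infty,0)$. By Lemmas~\ref{lem:wiener} and~\ref{lem:h}, the extension is therefore holomorphic. It is continuous on $\overline\HH\setminus X$ because $G$ is continuous.

The Poisson integral of $|y|^{-2\sigma}$ is $\operatorname{Re}\big((-iz)^{-2\sigma}\big)/\cos(\pi\sigma)$. So~\eqref{eq:bound} with $h=\sigma$ gives the bounds required in (RH). Hence $G$ satisfies (RH) and (ASY$_\sigma$), and Theorem~\ref{thm:RH} shows that $G=\PartF$.
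\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By definition, $\mathbb P^\delta_\beta[\alpha]=n^{\ell(\alpha,\beta)}Z^\delta_\alpha/\langle Z^\delta,\beta\rangle$. Apply (LIM) with $G=\PartF$. The factors $a_\delta$ and $|\varphi'(x_i)|^\sigma$ cancel, and the limiting denominator is positive by (Z1).
\end{proof}

\end{document}
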